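\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Real}{\mathop{\mathrm{Re}}}
\newcommand{\Imag}{\mathop{\mathrm{Im}}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{\sc Nonlocal Potentials and \\ the Trajectories of Antiresonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to decide whether the \textsl{antiresonances} of a nonlocal potential can be carried by Regge trajectories in the fourth quadrant of the complex angular momentum plane, as proposed by Bros, De Micheli and Viano. We first prove a nonlocal counterpart of Regge's no--go theorem: the distance from the real axis of the \textsl{nearest} pole of that quadrant is bounded below by an explicit logarithmic integral of its velocity. The bound involves neither the strength nor the range of the potential. It forbids such a pole to produce a narrow antiresonance, and it forces a rotational band to stay outside the disk whose diameter is the band. In a second step we show that the bound is optimal, and we construct potentials with two coupled trajectories along which resonances and antiresonances alternate. Finally, we prove that trajectories which are \textsl{screened} by nearer poles obey no restriction: any analytic arc moving to the right, with any residue, can be approximated by an arbitrarily small change of any potential.
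\end{abstract}

\section{Introduction}

A phase--shift which rises through $\frac{\pi}{2}$ signals a resonance, and the corresponding time delay is explained by a pole in the lower half--plane of the momentum $k$. A phase--shift which falls through $\frac{\pi}{2}$ signals an antiresonance, or echo. The mirror explanation is not available for it, since causality excludes poles in the first quadrant of $k$. Yet echoes are observed, and in the collisions of composite particles they alternate with the resonances of a rotational band.

The theory of complex angular momentum (CAM) suggests a way of restoring the symmetry. A band of resonances is described there by one pole $\lambda(E)$, which moves to the right just above the real axis as the energy $E=k^2$ increases. A pole moving to the right just \textsl{below} the axis would lower each phase--shift in turn by nearly $\pi$. For local potentials Regge proved that there are no poles in this fourth quadrant \cite{Regge,DeAlfaro}. His argument fails for nonlocal potentials, as was noticed in 1965 \cite{Acta}, and De Micheli and Viano have fitted $\alpha$--$\alpha$ and $\pi^+$--p data by means of one trajectory in each quadrant \cite{DV1,DV2}. Bros, De Micheli and Viano \cite{BDV} then established the meromorphy of the partial amplitude in $(\lambda,k)$ for large classes of nonlocal potentials. They left open the question which had motivated their work: do these potentials have antiresonance trajectories, coupled with resonance trajectories? They also observed that the first--order Taylor continuation of such a trajectory would violate causality, and they proposed to escape this difficulty by trajectories of a different analytic shape.

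We shall see that no choice of shape removes the difficulty. Write $\log(\lambda+\frac12)=x-\rmi y$, so that $y>0$ is the angle by which a pole lies below the real axis. Suppose that, for $E_1\leqslant E\leqslant E_2$, no other pole of the fourth quadrant has a smaller angle. We prove that
\beq
y(E)\geqslant\frac1\pi\int_{E_1}^{E_2}\log\left|\frac{q(E)+q(E')}{q(E)-q(E')}\right|\rmd x(E'),
\qquad q(E)=\sqrt{\frac{E-E_1}{E_2-E}},
\label{main}
\eeq
whatever the potential. The same inequality holds locally in $\lambda$, for instance in a disk around one integer. \textsl{The nearest pole can therefore move to the right only by being far from the axis.} If it moves uniformly over an energy interval, its half--width is at least half the length of that interval. If it follows a rotational law over $n$ units of angular momentum, it passes the middle of the band at a distance at least $n/2$ from the axis. A narrow band of echoes thus cannot be due to a pole which is alone in the fourth quadrant.

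Within these limits the answer to the question of \cite{BDV} is affirmative. Inequality \eqref{main} is optimal, and there are potentials with one trajectory in each quadrant whose phase--shifts display any given number of alternating resonances and antiresonances. If the second trajectory runs at a distance $\beta$ from the axis, the successive echo energies are in the ratio $e^{\pi/\beta}$, which is the rate dictated by \eqref{main}. Narrow rotational bands of poles exist too, but only behind other poles. Such screened poles can be added to any potential while changing its phase--shifts as little as one likes.

Several classical ideas are used below. Dispersion relations for a single Regge trajectory are well known (see \cite{Collins}); they assume that the trajectory can be followed through the whole cut plane without crossing another one, and we make no such assumption. The superharmonicity of the distance to the nearest singularity goes back to Hartogs \cite{Hartogs} (see also \cite{Vesentini}). The kernel in \eqref{main} is that of Bode's gain--phase relation \cite{Bode}. Wigner's bound on the time advance \cite{Wigner} also expresses causality, but it depends on the range of the force. Our examples rest on the Friedrichs model \cite{Friedrichs} and on separable potentials, whose Regge poles were studied in \cite{Mitra}.

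The paper is organized as follows. Section \ref{se:review} recalls the CAM formalism for nonlocal potentials. Section \ref{se:bound} contains the proof of \eqref{main} and its consequences. In Section \ref{se:construction} we construct potentials with prescribed poles and prove that \eqref{main} is optimal. Section \ref{se:anti} is devoted to coupled and to screened trajectories. Some bounds on the Green function are collected in the Appendix.

\section{A review of the CAM formalism for nonlocal potentials}
\label{se:review}

We take $\hbar=2\mu=1$ and absorb the real coupling constant in the potential. We put $\nu=\lambda+\frac12$, $\HH=\{\lambda:\Real\nu>0\}$ and $\C_+=\{E:\Imag E>0\}$. The letter $I$ always denotes a compact interval $[E_1,E_2]$ of positive energies, and $I^\circ$ its interior.

{\bf Definitions.} Fix $\alpha,\gamma>0$ and $0<\eps_0\leqslant1$. Let $X$ be the space $L^2(\R^+)$ with weight $R^{1-\eps_0}(1+R)^{1+2\eps_0}e^{2\alpha R}$, and let $C(\cdot)$ be the norm of a kernel in $X\otimes X$. The class $\cN$, which is the class $\cN^{\,\gamma}_{w^{(\eps_0)},\alpha}$ of \cite{BDV}, consists of the kernels $V(\lambda;R,R')$ which are holomorphic in $\HH$, symmetric in $(R,R')$, real for real $\lambda$, and such that
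\[
|V(\lambda;R,R')|\leqslant e^{-\gamma\Real\lambda}\,V_*(R,R'),\qquad C(V_*)<\infty .
\]
The kernels $V(\ell;\cdot,\cdot)$, $\ell=0,1,\ldots$, are the partial potentials of a rotationally invariant nonlocal potential on $\R^3$, whose norm is given by ${\bf C}(V)^2=\sum_\ell(2\ell+1)\,C(V(\ell))^2$. The free Green function is
\beq
G(\lambda,E;R,R')=-\frac{\rmi\pi}{2}\sqrt{RR'}\,J_\nu(k\min(R,R'))\,H^{(1)}_\nu(k\max(R,R')).
\label{green}
\eeq
For $\nu>0$ and $E\in\C_+$ it is the kernel of $(E-H_\nu)^{-1}$, where $H_\nu$ is the self--adjoint operator $-\rmd^2/\rmd R^2+(\nu^2-\frac14)R^{-2}$ diagonalized by the Hankel transformation.

We shall use the following results of \cite[Section 4]{BDV}.
\begin{itemize}
\item[(i)] $L=VG$ is a Hilbert--Schmidt operator on $X$. Its norm is bounded by $C(V(\lambda))$ times a locally bounded function of $(\lambda,k)$, for $\lambda\in\HH$, $\Imag k>-\alpha$, $k\notin(-\infty,0]$.
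\item[(ii)] The modified Fredholm determinant $\sigma(\lambda,E)$ of $1-L$ is holomorphic in that domain. It vanishes exactly when $f=Lf$ has a non--zero solution in $X$.
\item[(iii)] With $\hat\jmath(R)=\sqrt{\pi kR/2}\,J_\nu(kR)$, the partial amplitude $T=-k^{-1}\int\hat\jmath\,(1-L)^{-1}V\hat\jmath\;\rmd R$ is of the form $\Theta/\sigma$, where $\Theta$ is holomorphic for $|\Imag k|<\alpha$. The function $S=1+2\rmi T$ equals $e^{2\rmi\delta_\ell(E)}$ for $\lambda=\ell$ and $E>0$.
\end{itemize}
Both $\sigma$ and $\Theta$ depend continuously on $V(\lambda)$ in the norm $C$, locally uniformly in $(\lambda,k)$, as is seen from their Fredholm series. A zero of $\sigma(\cdot,E)$ will be called a \textsl{pole} at the energy $E$; it is a singularity of the resolvent (see Remark \ref{rem:T} for the poles of $T$ itself).

If $V$ has finite rank, the ordinary determinant $d=\det(1-L)$ has the same zeros as $\sigma$. For real $\lambda$ and $E>0$ we have $G-\overline G=-2\rmi k^{-1}\,\hat\jmath\otimes\hat\jmath$, whence $S=\overline d/d$. By analytic continuation,
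\beq
S=d^*/d,\qquad d^*(\lambda,E)\doteq\overline{d(\overline\lambda,E)}\qquad(E>0).
\label{Sd}
\eeq
Causality enters only through the next lemma, which is proved in \cite{BDV} for $\lambda>0$.

\begin{lemma}
\label{le:causal}
If $V\in\cN$, $\lambda>-\frac12$ and $E\in\C_+$, then $\sigma(\lambda,E)\neq0$.
\end{lemma}

\begin{proof}
Let $f=VGf$ with $f\in X$, and put $\psi=Gf$. The function $\sqrt R$ belongs to the dual of $X$. By \eqref{a:G} we have $|\psi|\leqslant c\sqrt R$, so that $\int\overline\psi f=\iint\overline\psi\,V\psi$ converges absolutely and is real. Let $f_n\in L^2$ be the restriction of $f$ to $[1/n,n]$. The resolvent identity gives
\[
\Imag E\;\|Gf_n\|_{L^2}^2=-\Imag\int\overline{f_n}\,Gf_n .
\]
By \eqref{a:G} the right--hand side tends to $-\Imag\int\overline f\psi=0$, and $Gf_n\to\psi$ pointwise. Fatou's lemma yields $\psi=0$, hence $f=V\psi=0$.
\end{proof}

\section{Poles in the fourth quadrant; an inequality between depth and velocity}
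\label{se:bound}

{\bf Definitions.} A \textsl{window} is a simply connected domain $\Lambda\subset\HH$, symmetric with respect to the real axis, together with a conformal map $z=x-\rmi y$ of $\Lambda$ onto the strip $|\Imag z|<\frac\pi2$ which is real and increasing on $\Lambda\cap\R$. We call $y$ the \textsl{depth}. Three examples are:
\begin{itemize}
\item[(a)] the half--plane $\HH$, with $z=\log\nu$;
\item[(b)] a disk $|\lambda-\ell|<r$, with $z=2\,\mathrm{artanh}\,((\lambda-\ell)/r)$;
\item[(c)] a half--strip $|\Imag\lambda|<B$ in $\HH$, with $z=\log\sinh(\pi\nu/2B)$.
\end{itemize}
Given $V\in\cN$ and a window, we put for $E>0$
\[
\theta(E)=\inf\{y(\lambda):\ \lambda\in\Lambda,\ y(\lambda)\geqslant0,\ \sigma(\lambda,E)=0\},
\]
and $\theta(E)=\frac\pi2$ if there is no such pole. A pole of positive depth is \textsl{unscreened} if its depth equals $\theta(E)$, and \textsl{screened} otherwise. A pole which is alone in the closed lower half of $\Lambda$, and not real, is unscreened.

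Let $\lambda_0$ be a zero of finite multiplicity $p$ of $\sigma(\cdot,E_0)$. For $E$ near $E_0$ it splits into $p$ zeros $\lambda_j(E)$, and the barycentre $\widehat z(E)=\frac1p\sum_jz(\lambda_j(E))$ is holomorphic. The \textsl{velocity} of the pole is $\Real\widehat z\,'(E_0)$. A \textsl{trajectory} on $I$ is a function $\lambda(E)$, holomorphic near $I$, whose values are simple poles. We then write $x(E)$, $y(E)$ for its coordinates, so that its velocity is $x'(E)$. It is called unscreened if it is so at every $E\in I$.

\subsection{Preliminary properties}

The function $q$ in \eqref{main} maps the slit plane $\C\setminus(\R\setminus I^\circ)$ onto the right half--plane. For $s\in C(I)$ we define
\[
\cG_Is(E)=\frac1\pi\int_Ig(E,E')\,s(E')\,\rmd E',\qquad g(E,E')=\log\left|\frac{q(E)+q(E')}{q(E)-q(E')}\right|>0 .
\]
We denote by $\partial_n$ the derivative with respect to $\Imag E$, taken from above on the real axis. A function is called \textsl{admissible} if it is harmonic in $\C_+$, continuous on $\overline{\C_+}\cup\{\infty\}$, and zero at infinity and on $\R\setminus I^\circ$.

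\begin{lemma}
\label{le:G}
$h=\cG_Is$ is the only admissible function such that $\partial_nh=-s$ on $I^\circ$. In particular,
\beq
\cG_I1\,(E)=\sqrt{(E-E_1)(E_2-E)}\qquad(E\in I).
\label{semicircle}
\eeq
\end{lemma}

\begin{proof}
The kernel $g$ is the Green function of the slit plane. It vanishes on the slits and at infinity, and $g(E,E')+\log|E-E'|$ is harmonic near $I^\circ$ and even in $\Imag E$. The jump relation for a single layer thus gives $\partial_nh=-s$. If the difference of two solutions were not zero, it would have a non--zero extremum at a point of $I^\circ$, where its normal derivative vanishes; this contradicts Hopf's lemma. Finally, $\Real\sqrt{(E-E_1)(E_2-E)}-\Imag E$ solves the problem for $s=1$.
\end{proof}

The next lemma transports information on the poles from real to complex energies. It requires no control of the poles near the boundary of $\Lambda$, or at infinity.

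\begin{lemma}
\label{le:super}
Let $h$ be admissible, let $m\geqslant0$, and suppose that $\theta\geqslant h-m$ on $I$. Then every pole $\lambda\in\Lambda$ of positive depth, at an energy $E\in\C_+$, satisfies $y(\lambda)\geqslant h(E)-m$.
\end{lemma}

\begin{proof}
For $\eta>0$ consider the harmonic function
\[
y_\eta=y+\eta\Real\cosh(z/2)\geqslant y+\eta\,2^{-1/2}\cosh(x/2).
\]
The set $\{y\geqslant0,\ y_\eta\leqslant\frac\pi2\}$ is compact in $\Lambda$. For $E\in\C_+\cup I$, let $u(E)$ be the minimum of $\frac\pi2$ and of the values of $y_\eta$ at the poles with $y\geqslant0$. By compactness and the continuity of $\sigma$, this minimum is attained and $u$ is lower semicontinuous. Moreover $u\geqslant0$, and $u\geqslant\theta$ on $I$.

We claim that $u$ is superharmonic in $\C_+$. Let $E_0\in\C_+$. If $u(E_0)=\frac\pi2$, the mean value inequality at $E_0$ is obvious. Otherwise $u(E_0)=y_\eta(\lambda_0)$ for some pole $\lambda_0$. By Lemma \ref{le:causal}, $\lambda_0$ is not real and has finite multiplicity $p$. For $E$ near $E_0$, the poles $\lambda_j(E)$ into which it splits still have positive depth. Hence $\frac1p\sum_jy_\eta(\lambda_j(E))$ is a harmonic function which majorizes $u$ near $E_0$ and equals $u$ at $E_0$. The mean value inequality follows.

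The lower limit of $u-h$ is at least $-m$ at each point of $I$, and at least $0$ at all other boundary points of $\C_+$, including infinity. The minimum principle gives $u\geqslant h-m$ in $\C_+$. Thus $y_\eta(\lambda)\geqslant h(E)-m$ for every pole of positive depth, and we let $\eta\to0$.
\end{proof}

\subsection{The nonlocal form of Regge's theorem}

\begin{theorem}
\label{th:main}
Let $V\in\cN$ and let $\Lambda$ be any window.
\begin{itemize}
\item[\rm (a)] Every unscreened trajectory on $I$ satisfies
\beq
y(E)\geqslant\frac1\pi\int_Ig(E,E')\,x'(E')\,\rmd E'\qquad(E\in I).
\label{bode}
\eeq
\item[\rm (b)] More generally, let $\theta$ be continuous and positive on $I$, and let $s\in C(I)$. Suppose that at every $E\in I$ where $\theta(E)<\cG_Is(E)$ there is an unscreened pole of velocity at least $s(E)$. Then $\theta\geqslant\cG_Is$ on $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (a) is the case $\theta=y$, $s=x'$ of (b). Suppose that the conclusion of (b) fails. For small $\eta>0$, the function $h=\cG_I(s-\eta)$ is such that $\theta-h$ has a negative minimum $-m$ on $I$. This minimum is attained at a point $E_0\in I^\circ$, since $h=0$ at the end points. As $\theta(E_0)<h(E_0)\leqslant\cG_Is(E_0)$, there is an unscreened pole at $E_0$ of velocity $v\geqslant s(E_0)$. Its multiplicity is finite because $\theta(E_0)>0$.

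Let $\widehat z(E)$ be the corresponding barycentre, and put $\widehat y=-\Imag\widehat z$. Lemma \ref{le:super}, applied to each $\lambda_j(E)$, gives $\widehat y(E)\geqslant h(E)-m$ for $E\in\C_+$ near $E_0$. Equality holds at $E_0$, and therefore $\partial_n(\widehat y-h)(E_0)\geqslant0$. But $\partial_n\widehat y(E_0)=-v$ by the Cauchy--Riemann equations, and $\partial_nh(E_0)=-s(E_0)+\eta$ by Lemma \ref{le:G}. We obtain $v\leqslant s(E_0)-\eta$, a contradiction.
\end{proof}

\begin{remark}
We have used only the holomorphy of $\sigma$ and Lemma \ref{le:causal}, and the Jost function of a local Yukawian potential has the same two properties. We have not used the orientation of $z$. Replacing $z$ by $-z$, we see that a trajectory nearest to the axis in the \textsl{first} quadrant satisfies $\Imag z\geqslant\cG_I(-x')$. The restrictions derived below therefore apply also to the other description proposed for echoes, namely the backward arcs of ordinary trajectories (see \cite{Newton}).
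\end{remark}

\begin{remark}
\label{rem:T}
A zero of $\sigma$ may be cancelled by a zero of $\Theta$. One can count only the true poles of $T$, provided that the closed upper half--disk with diameter $I$ lies in the region $|\Imag k|<\alpha$. Indeed, the polar set of $T$ is locally the zero set of a holomorphic function, and it is contained in $\{\sigma=0\}$. The proof then applies with $\C_+$ replaced by the half--disk, and $g$ by the Green function of the disk. At the centre of $I$ this multiplies \eqref{semicircle} by $2/\pi$.
\end{remark}

\subsection{Consequences: widths, rotational bands and spacings}

Near a crossing $\lambda(E_0)=\ell-\rmi\beta$ with slope $a>0$, a pole contributes to $\delta_\ell$ the term
\[
-\arg(\lambda(E)-\ell)\approx\frac\pi2-\arctan\frac{a(E-E_0)}{\beta}.
\]
The analysis of antiresonances in \cite[Subsection 5.2]{BDV} is based on a fall of this term by nearly $\pi$. For a uniformly moving pole, this requires an interval much longer than the half--width $\beta/a$.

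\begin{corollary}[No narrow antiresonance]
\label{co:narrow}
Let $\Lambda$ be the disk $|\lambda-\ell|<r$, and $I=[E_0-\rho,E_0+\rho]$. Consider an unscreened trajectory such that $\lambda(E_0)=\ell-\rmi\beta$ and
\[
|\lambda(E)-\ell|\leqslant\eta r,\qquad|\lambda'(E)-a|\leqslant\eta a\qquad(E\in I),
\]
where $a>0$ and $\eta<\frac12$. Then $\beta/a\geqslant(1-2\eta)\rho$.
\end{corollary}

\begin{proof}
With $w=(\lambda-\ell)/r$ we have $x'=\frac2r\Real\frac{\lambda'}{1-w^2}\geqslant\frac{2a}r(1-2\eta)$. Also $y(E_0)=2\arctan(\beta/r)\leqslant2\beta/r$. We conclude by \eqref{bode} and \eqref{semicircle}.
\end{proof}

For small $\eta$ the contribution of the pole thus falls by at most about $\frac\pi2$ over the whole of $I$. The next statement makes no assumption on screening. It shows that a shallow and fast pole is always accompanied by a slow or backward one.

\begin{corollary}
\label{co:slow}
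Let $\Lambda$ be a disk with closure in $\HH$, and let $I=[E_0-\rho,E_0+\rho]$. Suppose that $\sigma\neq0$ on $(\overline\Lambda\cap\R)\times I$, i.e., that there is no bound state embedded in the continuum. Let $0<s\leqslant\pi/(2\rho)$. If some pole at an energy $E\in I$ satisfies
\[
0<y<s\sqrt{\rho^2-(E-E_0)^2},
\]
then at some energy of $I$ there is an unscreened pole which satisfies the same inequality and whose velocity is smaller than $s$.
\end{corollary}

\begin{proof}
The poles stay away from the real diameter of $\Lambda$, and $y=\frac\pi2$ on its lower boundary arc. By compactness, $\theta$ is positive, lower semicontinuous, and attained wherever $\theta<\frac\pi2$. It is upper semicontinuous by Hurwitz's theorem. We can now apply Theorem \ref{th:main}(b) and \eqref{semicircle}.
\end{proof}

\begin{corollary}[Rotational bands]
\label{co:band}
Let $\Lambda=\HH$. Suppose that an unscreened trajectory obeys the rotational law $E=A+B|\nu|^2$, $B>0$, while $|\nu|$ increases from $\nu_1$ to $\nu_2$. Then $\nu(E)$ stays outside the open disk with diameter $[\nu_1,\nu_2]$.
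\end{corollary}

\begin{proof}
Put $e=(E-A)/B$ and
\[
\nu_*(E)=\frac{e+\nu_1\nu_2-\rmi\sqrt{(e-\nu_1^2)(\nu_2^2-e)}}{\nu_1+\nu_2}.
\]
This inverse Joukowski function maps $\C_+$ onto the lower half of the disk. It maps $I$ onto the semicircle, and $\R\setminus I$ into the diameter. On $I$ one finds $|\nu_*|^2=e=|\nu|^2$. Hence $-\arg\nu_*$ is admissible and has normal derivative $-x'$, so that it equals $\cG_Ix'$. By \eqref{bode}, $|\arg\nu|\geqslant|\arg\nu_*|$. Since the moduli are equal, $\nu$ is at least as far from the centre of the disk as $\nu_*$.
\end{proof}

\begin{corollary}[Spacing of the echoes]
\label{co:spacing}
Consider an unscreened trajectory with $x'\geqslant0$ on $I$. If $E_1<E_3<E_4<E_2$ and $y\leqslant y_0$ on $[E_3,E_4]$, then
\[
x(E_4)-x(E_3)\leqslant\frac{y_0}{\pi}\left(4+\log\frac{(E_4-E_1)(E_2-E_3)}{(E_3-E_1)(E_2-E_4)}\right).
\]
\end{corollary}

\begin{proof}
In the variable $t=2\log q(E)$ the kernel becomes $g(t-t')$, where
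\[
g(t)=\log\coth\frac{|t|}4=2\sum_{n\ \mathrm{odd}}\frac{e^{-n|t|/2}}{n}.
\]
Thus $\int_\R g=\pi^2$, and $\int_t^\infty g\leqslant2g(t)$ for $t>0$. Let $\mu$ be Lebesgue measure on $[t_3,t_4]$, plus a mass $2$ at each end point. The two relations imply $g*\mu\geqslant\pi^2$ on $[t_3,t_4]$. Integrating \eqref{bode} with respect to $\mu$, we get $y_0(t_4-t_3+4)\geqslant\pi\,(x(E_4)-x(E_3))$.
\end{proof}

In a long half--strip or rectangle, $z$ is an affine function of $\lambda$ up to exponentially small end effects. A trajectory at a distance $\beta$ from the axis therefore needs a factor of about $e^{\pi/\beta}$ in the cross--ratio of the energies for each additional unit of angular momentum.

\section{Potentials with prescribed poles; optimality of the inequality}
\label{se:construction}

{\bf Definition.} A function $\Delta(\lambda,E)$ on $\HH\times I$ is \textsl{attainable} if there are potentials $V_N\in\cN$ of finite rank, and smooth real functions $\kappa_N(E)$ without zeros on $I$, such that $\kappa_Nd_N\to\Delta$. The convergence is required to be uniform on compact sets, together with the first derivative in $E$.

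A limit of attainable functions, in the same sense, is attainable. By Rouch\'e's theorem and the implicit function theorem, a curve of simple zeros of $\Delta$ is the limit in $C^1(I)$ of trajectories of the $V_N$. For large $N$ there are no other poles in a given compact set. By \eqref{Sd}, $S_N\to\Delta^*/\Delta$ away from the zeros of $\Delta$, and the residues converge as well. A function of $\lambda$ will be called \textsl{real} if it is real for real $\lambda$.

\subsection{Potentials of finite rank}

\begin{lemma}
\label{le:rank}
Let $\phi_0,\ldots,\phi_n\in C_0^\infty(\R^+)$ be real--valued, and let $M$ be a real symmetric matrix function, holomorphic in $\HH$. Put
\[
D_{ab}(E)=\int\frac{\phi_a(E')\phi_b(E')}{E-E'+\rmi0}\,\rmd E'.
\]
Then $\det(1-M(\lambda)D(E))$ is attainable, with $\kappa_N=1$, by potentials of compact support.
\end{lemma}

\begin{proof}
We use $\nu$ as the variable, and introduce the form factors
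\[
v_a(\nu;R)=\sqrt{R/2}\int J_\nu(\sqrt{E'}R)\,\phi_a(E')\,\rmd E'=\int\sqrt{pR}\,J_\nu(pR)\,\sqrt{2p}\,\phi_a(p^2)\,\rmd p .
\]
The function $\sqrt{pR}\,J_\nu(pR)$ is bounded, by \eqref{a:J}. It is an eigenfunction of $-\partial_p^2+(\nu^2-\frac14)p^{-2}$ with eigenvalue $R^2$. Repeated integration by parts gives $|v_a|\leqslant c_j(1+R)^{-j}$ for every $j$, locally uniformly in $\nu$. For $\nu>0$ and $E\in\C_+$, the spectral theorem for $H_\nu$ yields
\beq
\iint v_a(\nu;R)\,G(\lambda,E;R,R')\,v_b(\nu;R')\,\rmd R\,\rmd R'=D_{ab}(E).
\label{gram}
\eeq
By \eqref{a:G} the left--hand side is holomorphic in $\HH$ and continuous up to $E>0$. Hence \eqref{gram} holds on $\HH\times I$.

The function $\nu_N=(1+N\nu)/(N+\nu)$ maps the right half--plane onto the disk with diameter $[1/N,N]$, and it tends to $\nu$ locally uniformly. For $R,R'\leqslant N$ we set
\[
V_N(\lambda;R,R')=e^{\gamma(\nu_N-\nu)}\sum_{a,b}M_{ab}(\nu_N)\,v_a(\nu_N;R)\,v_b(\nu_N;R'),
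\]
and we set $V_N=0$ otherwise. Since $\nu_N$ stays in a compact subset of the half--plane, $|V_N|\leqslant c_Ne^{-\gamma\Real\lambda}$. Thus $V_N\in\cN$. Its determinant is $\det(1-e^{\gamma(\nu_N-\nu)}M(\nu_N)D_N)$, where $D_N$ is the left--hand side of \eqref{gram} with the form factors replaced by $v_a(\nu_N;\cdot)$, cut off at $R=N$. By \eqref{a:G} and the uniform decrease of the $v_a$, we have $D_N\to D$ and $\partial_ED_N\to\partial_ED$, uniformly on compact sets.
\end{proof}

A \textsl{profile} is a function $b=\phi^2$ with $\phi\in C_0^\infty(\R^+)$ real--valued. We associate with it
\[
D_b(E)=\frac1\pi\int\frac{b(E')}{E-E'+\rmi0}\,\rmd E',\qquad\text{so that}\quad\Imag D_b=-b\ \text{ on }\R .
\]

\begin{lemma}
\label{le:fried}
Let $b$ be a profile, and let $F_a$, $p_a$ $(a=1,\ldots,n)$ be real holomorphic functions in $\HH$. Then the function
\beq
\det\big[(E-F_a(\lambda))\,\delta_{aa'}-p_a(\lambda)p_{a'}(\lambda)\,D_b(E)\big]_{a,a'=1}^n
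\label{fried}
\eeq
is attainable. So are, for $f_1,f_2$ real holomorphic in $\HH$ and $\eta>0$, the functions
\beq
f_1(\lambda)-D_b(E)\qquad\text{and}\qquad(f_1-D_b)(E-f_2)-\eta f_1D_b .
\label{fried2}
\eeq
\end{lemma}

\begin{proof}
Choose distinct energies $P_1,\ldots,P_n$ above $I$ and above the support of $b$. Let $\phi_0=\phi/\sqrt\pi$, and let $\phi_a$ have unit $L^2$--norm and a small support around $P_a$. The matrix $D$ is then diagonal, with $D_{00}=D_b$. Take $M_{aa}=F_a-P_a$ and $M_{a0}=M_{0a}=p_a$ for $a\geqslant1$, all other entries being zero. The Schur complement of the entry $(0,0)$ gives
\[
\det(1-MD)=\det\big[(D_{aa}^{-1}+P_a-F_a)\,\delta_{aa'}-p_ap_{a'}D_b\big]\prod_{a\geqslant1}D_{aa}.
\]
On $I$ each $D_{aa}$, $a\geqslant1$, is real and non--zero. It tends to $(E-P_a)^{-1}$ in $C^1(I)$ when the support of $\phi_a$ shrinks. This proves the first statement.

Now take $F_1=-f_1/\xi$ and $p_1=\xi^{-1/2}$, and for $n=2$ also $F_2=f_2$ and $p_2=\sqrt\eta$. Multiplying \eqref{fried} by $\xi$ and letting $\xi\downarrow0$, we obtain \eqref{fried2}.
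\end{proof}

\subsection{Trajectories which saturate the inequality}

\begin{theorem}
\label{th:sharp}
Let $\Lambda$ be a window. Let $x_0\in C^\infty(I)$ satisfy $x_0'>0$ and $h\doteq\cG_Ix_0'<\frac\pi2$. Let $K\subset\Lambda$ be a compact set whose interior contains the curve $z=x_0-\rmi h$. For every $\eps>0$ there is a potential $V\in\cN$ which has exactly one pole in $K$ at each $E\in I$. This pole is a simple pole of $S$, it lies in the fourth quadrant, and
\[
\|x-x_0\|_{C^1(I)}+\sup_I|y-h|<\eps .
\]
If $\Lambda$ is a disk with closure in $\HH$, one can take $K=\overline\Lambda$, and the trajectory is then unscreened.
\end{theorem}

\begin{proof}
We may suppose that $K$ is symmetric with respect to the real axis. Extend $x_0$ smoothly, with positive derivative, to a slightly larger interval $I_1\subset\R^+$, and put $h_1=\cG_{I_1}x_0'$. This function is smooth and positive inside $I_1$, and it tends to $h$ uniformly on $I$ as $I_1$ shrinks to $I$. In $\C_+$ it is the Poisson integral of its boundary values, so that $\Imag D_{h_1}=-h_1$ there. By Lemma \ref{le:G} and the Cauchy--Riemann equations, $\Real D_{h_1}'=x_0'$ on $I$.

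Let $\chi$ be a smooth cut--off function, supported inside $I_1$ and equal to one except very near its end points. Then $b=\chi^2h_1$ is a profile, and $D_b$ is close to $D_{h_1}$ in $C^1(I)$. For a suitable real constant $c$, the curve $z_1=c+D_b$ thus satisfies the required inequality, and $\Imag z_1<0$ on $I$.

Since $z$ is univalent, $z(\lambda)-z_1(E)$ has exactly one zero in $\Lambda$, which is simple. By Runge's theorem we can replace $z$, on a neighbourhood of $K$, by a real polynomial as close to it as we wish. The resulting function is attainable by \eqref{fried2}. The pole which we obtain is a pole of $S$ by \eqref{Sd}, because its conjugate is not a zero of $d$.

If $\Lambda$ is a disk, we first fix $z_1$, and then replace $z$ by the coordinate of a slightly larger concentric disk. The latter is univalent near $\overline\Lambda$, and it is close to $z$ on compact subsets of $\Lambda$.
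\end{proof}

Thus, in a disk, $\cG_Ix_0'$ is the least depth at which an unscreened trajectory can follow the law $x_0(E)$. In an unbounded window such as $\HH$, our examples control the poles in an arbitrarily large compact set, but not outside it.

\section{Resonances and antiresonances}
\label{se:anti}

\subsection{Coupled trajectories in the first and in the fourth quadrant}

We now exhibit the alternating sequence expected in \cite[Subsection 5.3]{BDV}. Given $\beta>0$ and an integer $N\geqslant0$, we put $\tau(E)=\frac\beta\pi\log E$ and
\[
I=\{-\tfrac13\leqslant\tau\leqslant N+\tfrac13\},\qquad K=\{-\tfrac25\leqslant\Real\lambda\leqslant N+1,\ |\Imag\lambda|\leqslant\tfrac32\beta\}.
\]

\begin{theorem}
\label{th:coupled}
For every sufficiently small $\eps>0$ there is a potential $V\in\cN$ with the following properties.
\begin{itemize}
\item[\rm (i)] At each $E\in I$ there are exactly two poles $\lambda_\pm(E)$ in $K$. They are simple poles of $S$, they satisfy $\Imag\lambda_+>0>\Imag\lambda_-$, and
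\[
\|\lambda_+-\tau-\tfrac14\|_{C^1(I)}+\|\lambda_--\tau+\rmi\beta\|_{C^1(I)}<\eps .
\]
\item[\rm (ii)] For $\ell=0,\ldots,N$ and $E\in I$ one has, modulo $\pi$,
\[
|\delta_\ell+\arg(\lambda_+-\ell)+\arg(\lambda_--\ell)|<\eps .
\]
\item[\rm (iii)] Each of these phase--shifts passes upward through $\frac\pi2$ (mod $\pi$) near $\tau=\ell-\frac14$, and downward near $\tau=\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b=\beta\chi^2$, where $0\leqslant\chi\leqslant1$, $\chi=1$ on $[\xi,1/\xi]$, and $\chi$ is supported in $[\xi/2,2/\xi]$. A direct integration gives $D_b=\tau-\rmi\beta-c+O(\xi)$ in $C^1(I)$, with a real constant $c\geqslant\frac\beta\pi\log(1/\xi)$. We fix $\xi$ so small that the remainder is much smaller than $\eps$ and $c>N+1$. We put
\[
f_1=\lambda-c,\qquad f_2=e^{\pi(\lambda-1/4)/\beta},\qquad\Delta_\eta=(f_1-D_b)(E-f_2)-\eta f_1D_b .
\]
The zeros of $\Delta_0$ are $c+D_b$ and $\tau+\frac14+2\rmi\beta j$, $j\in\mathbb Z$. Only $c+D_b$ and $\tau+\frac14$ lie in $K$. They are simple and interior to $K$, so they persist for small $\eta>0$. For the second one, implicit differentiation at $\eta=0$ yields
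\[
\Imag\frac{\partial\lambda_+}{\partial\eta}=-\frac1{f_2'}\Imag\frac{f_1D_b}{f_1-D_b}=\frac{\beta f_1^2}{f_2'\,|f_1-D_b|^2}>0\qquad(E\in I).
\]
It therefore moves into the first quadrant. We fix a small $\eta>0$, and take for $V$ a potential such that $\kappa d$ is sufficiently close to $\Delta_\eta$ (Lemma \ref{le:fried}). Since $\lambda_\pm$ are not conjugate to each other, \eqref{Sd} shows that they are poles of $S$. This proves (i).

Write $\kappa d=U\,(\lambda-\lambda_+)(\lambda-\lambda_-)$. By the maximum principle in $K$, the factor $U$ is uniformly close to $(E-f_2)/(\lambda-\tau-\frac14)$, which is real and non--zero for real $\lambda$. As $\delta_\ell=-\arg d(\ell,E)$ modulo $\pi$, we get (ii).

The term $-\arg(\lambda_+-\ell)$ rises from nearly $-\pi$ to nearly $0$ in a short interval around $\tau=\ell-\frac14$. In that interval the term $-\arg(\lambda_--\ell)$ is close to a constant in $(\frac\pi2,\pi)$. It then decreases, and passes through $\frac\pi2$ near $\tau=\ell$. Together with (ii), this gives (iii).
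\end{proof}

The trajectory $\lambda_-$ is unscreened in the interior of $K$, and $\beta$ may be as small as we wish. The successive antiresonance energies are, however, in a ratio close to $e^{\pi/\beta}$. Corollary \ref{co:spacing} shows that this exponential rate is not a defect of the construction.

\subsection{Screened trajectories}

It remains to examine the poles to which Theorem \ref{th:main}(a) does not apply. Let $\lambda_0:I\to\HH$ be any real--analytic arc with $\Imag\lambda_0<0$ and $\Real\lambda_0'>0$.

\begin{theorem}
\label{th:screened}
Let $W\in\cN$, and let $r:I\to\C\setminus\{0\}$ be real--analytic. For every $\eps>0$ there is $V\in\cN$, with ${\bf C}(V-W)<\eps$, which has a trajectory $\lambda(E)$ such that
\[
\|\lambda-\lambda_0\|_{C^1(I)}<\eps,\qquad\sup_{E\in I}\big|\mathrm{Res}_{\lambda(E)}\,S(\cdot,E)-r(E)\big|<\eps .
\]
\end{theorem}

\begin{proof}
We first disregard $W$. Choose a profile with $b=1$ near $I$. Then $D_b$ is real--analytic on $I$, and $\Imag D_b=-1$ there. Put $\omega=D_b'+2\rmi\lambda_0'/r$. The set $\omega(I)$ has zero area. After adding a small constant to $\omega$, which amounts to a small change of $r$, we may suppose that $\omega$ has no zeros. Since $\lambda_0$ is an analytic embedding, the relations
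\[
p(\lambda_0(E))^2=\frac1{\omega(E)},\qquad F(\lambda_0(E))=E-\frac{D_b(E)}{\omega(E)}
\]
define holomorphic functions $p$ and $F$ near the arc. We extend them by reflection to a neighbourhood of the conjugate arc. The function $\Delta=E-F-p^2D_b$ vanishes at $\lambda_0(E)$, and at that point
\[
\partial_\lambda\Delta=-\frac{1-D_b'/\omega}{\lambda_0'}=-\frac{2\rmi}{\omega r},\qquad\Delta^*=p^2(D_b-\overline{D_b})=-\frac{2\rmi}{\omega}.
\]
The zero is thus simple, and the residue of $\Delta^*/\Delta$ is $r$. We approximate $p$ and $F$ near the two arcs by real polynomials (Runge's theorem) and apply Lemma \ref{le:fried}. This gives a potential $U\in\cN$ whose trajectory and residue satisfy the required inequalities.

Let $K$ be a compact neighbourhood of this trajectory in the open fourth quadrant, with connected complement, and let $K^*$ be its conjugate. The variable $\zeta=(\nu-1)/(\nu+1)$ maps $\HH$ onto the unit disk. By Runge's theorem there are real polynomials $\Phi_n(\zeta)$ which tend uniformly to $0$ on $[-1,1]$ and to $1$ on $\zeta(K\cup K^*)$. Each $\Phi_n$ is bounded in $\HH$, so that
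\[
V_n=W+\Phi_n\,(U-W)\in\cN,\qquad{\bf C}(V_n-W)\leqslant\sup_{[-1,1]}|\Phi_n|\;{\bf C}(U-W)\to0 .
\]
On $K$ we have $C(V_n(\lambda)-U(\lambda))\to0$ uniformly. The functions $\sigma$ and $\Theta$ of $V_n$ therefore converge to those of $U$, uniformly for $\lambda\in K$ and $E$ in a complex neighbourhood of $I$. Hence the trajectories and the residues converge.
\end{proof}

\begin{corollary}
\label{co:literal}
For every $N$ and every $\eps>0$ there is $V\in\cN$ with a trajectory within $\eps$ of $\lambda_0$ in $C^1(I)$, whose residue is within $\eps$ of $\lambda_0-\overline{\lambda_0}$, and such that
\[
\left|e^{2\rmi\delta_\ell(E)}-\frac{\ell-\overline{\lambda_0(E)}}{\ell-\lambda_0(E)}\right|<\eps\qquad(\ell=0,\ldots,N;\ E\in I).
\]
\end{corollary}

\begin{proof}
We use the classical solution of the inverse problem for separable potentials (see \cite{Chadan}). The function $\vartheta_\ell=-\arg(\lambda_0-\ell)$ takes its values in $(0,\pi)$ near $I$. Let $0\leqslant\chi\leqslant1$ be a cut--off function, equal to one on $I$ and supported near $I$. The function $\exp D_{\chi^2\vartheta_\ell}$ has the argument $-\vartheta_\ell$ on $I$. By Cauchy's formula it equals $1+\int\phi_\ell^2(E')\,(E-E'+\rmi0)^{-1}\rmd E'$, where
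\[
\pi\phi_\ell^2=\big|\exp D_{\chi^2\vartheta_\ell}\big|\,\sin(\chi^2\vartheta_\ell).
\]
Here $\phi_\ell$ can be taken to be $\chi$ times a smooth function. We apply Lemma \ref{le:rank} with a diagonal polynomial matrix $M$ such that $M_{aa}(\ell)=-\delta_{a\ell}$ for $a,\ell\leqslant N$. This gives $W\in\cN$ with the required phase--shifts, and with $\sigma(\ell,E)\neq0$ on $I$. We conclude by Theorem \ref{th:screened} and the continuity of $\sigma$ and $\Theta$.
\end{proof}

If $\lambda_0$ is a narrow rotational band, Corollary \ref{co:literal} provides potentials which satisfy the assumptions of one--pole dominance made in \cite[Subsection 5.2]{BDV}. By Corollary \ref{co:narrow}, the pole is then necessarily screened. Moreover, Theorem \ref{th:screened} with $W=0$ produces the same pole, with the same residue, from an arbitrarily weak potential. The position and the residue of a screened pole therefore do not determine any feature of the phase--shifts. An unscreened pole is constrained by causality, and it can describe only broad and widely spaced echoes.

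Our examples are built from kernels of finite rank, and we do not claim that they arise from the antisymmetrization of a many--body system. The restrictions of Section \ref{se:bound}, on the other hand, hold for every potential in $\cN$, whatever its origin.

\appendix
\section{Bounds on the Bessel functions and on the Green function}

Let $\nu$ vary in a compact subset of $\{\Real\nu>0\}$, put $a=\Real\nu$, and let $t\neq0$ lie in the closed first quadrant. Then
\begin{align}
|J_\nu(t)|+\frac{|t|\,|J_\nu'(t)|}{1+|t|}&\leqslant c\,\frac{|t|^a}{(1+|t|)^{a+1/2}}\,e^{\Imag t},\label{a:J}\\
|H^{(1)}_\nu(t)|+\frac{|t|\,|H_\nu^{(1)\prime}(t)|}{1+|t|}&\leqslant c\,\frac{(1+|t|)^{a-1/2}}{|t|^a}\,e^{-\Imag t}.\label{a:H}
\end{align}
The bounds on the derivatives follow from those on the functions, by the recurrence $tZ_\nu'=\nu Z_\nu-tZ_{\nu+1}$. For $|t|\geqslant1$ the functions are estimated by Hankel's expansions, which are uniform for bounded $\nu$ \cite{Watson}. For $|t|\leqslant1$ we use the power series of $J_\nu$ and the representation \cite{Watson}
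\[
H^{(1)}_\nu(t)=\sqrt{\frac2{\pi t}}\;\frac{e^{\rmi(t-\nu\pi/2-\pi/4)}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-\frac12}\Big(1+\frac{\rmi u}{2t}\Big)^{\nu-\frac12}\rmd u .
\]
The last bracket has a positive real part, and its modulus lies between $u/(2|t|)$ and $(1+u)/|t|$. Since $a>0$, the integral is $O(|t|^{1/2-a})$, which gives \eqref{a:H}.

We insert \eqref{a:J} and \eqref{a:H} in \eqref{green}, and use the fact that $|t|/(1+|t|)$ increases with $|t|$. We obtain
\beq
|G|\leqslant c\sqrt{RR'}\quad(E\in\C_+\cup I),\qquad|\partial_EG|\leqslant c\sqrt{RR'}\,(1+R+R')\quad(E\in I),
\label{a:G}
\eeq
locally uniformly with respect to $\lambda\in\HH$.

\begin{thebibliography}{99}
\bibitem{Regge} T. Regge, Introduction to complex orbital momenta, Nuovo Cimento {\bf 14} (1959), 951--976.
\bibitem{DeAlfaro} V. De Alfaro and T. Regge, \emph{Potential Scattering}, North--Holland, 1965.
\bibitem{Acta} The Regge behaviour for a class of nonlocal potentials, Acta Phys. Sinica {\bf 21} (1965), 765.
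\bibitem{DV1} E. De Micheli and G. A. Viano, Unified scheme for describing time delay and time advance in the interpolation of rotational bands of resonances, arXiv:nucl-th/0310053.
\bibitem{DV2} E. De Micheli and G. A. Viano, Time delay and time advance in resonance theory, arXiv:nucl-th/0608027.
\bibitem{BDV} J. Bros, E. De Micheli and G. A. Viano, Nonlocal potentials and complex angular momentum theory, arXiv:0912.2902.
\bibitem{Collins} P. D. B. Collins, \emph{An Introduction to Regge Theory and High Energy Physics}, Cambridge University Press, 1977.
\bibitem{Hartogs} F. Hartogs, Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen, Math. Ann. {\bf 62} (1906), 1--88.
\bibitem{Vesentini} E. Vesentini, On the subharmonicity of the spectral radius, Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 427--429.
\bibitem{Bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design}, Van Nostrand, 1945.
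\bibitem{Wigner} E. P. Wigner, Lower limit for the energy derivative of the scattering phase shift, Phys. Rev. {\bf 98} (1955), 145--147.
\bibitem{Friedrichs} K. O. Friedrichs, On the perturbation of continuous spectra, Comm. Pure Appl. Math. {\bf 1} (1948), 361--406.
\bibitem{Mitra} A. N. Mitra and J. D. Anand, Separable potentials in the complex $l$ plane, Phys. Rev. {\bf 130} (1963), 2117--2126.
\bibitem{Newton} R. G. Newton, \emph{The Complex $j$--Plane}, Benjamin, 1964.
\bibitem{Chadan} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.
\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
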